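\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ko}{\langle k,\omega\rangle}
\newcommand{\kk}{\langle k\rangle}

\begin{document}
\title{Response solutions for differential equations with an arbitrary degenerate equilibrium point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We study analytic quasi-periodic perturbations of an equilibrium point of an ordinary differential equation, in any dimension and with any linear part. We prove that for almost every frequency vector each formal solution in fractional powers of the perturbation parameter is approximated, to any order, by true quasi-periodic solutions for most small values of the parameter. No non-degeneracy condition is imposed. Consequently every isolated equilibrium point of nonzero index persists under every analytic quasi-periodic perturbation. This is false for perturbations that are only $C^\infty$ in the parameter. The existence results also hold for delay equations whose forcing is a trigonometric polynomial at each order, and we apply them to two classes of oscillators.

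\section{Introduction}

Let $f(0)=0$. A response solution of
\begin{equation}\label{intro}
\dot x=f(x)+\eps g(\omega t,x,\eps),\qquad x\in\R^n,\quad \omega\in\R^d,
\end{equation}
is a quasi-periodic solution with the frequency vector $\omega$ of the forcing. For nonresonant periodic forcing, the existence of small response solutions is well understood. The Lyapunov--Schmidt method reduces the problem to finitely many analytic equations. Hence an isolated equilibrium point of nonzero index persists, and by Artin's theorem \cite{Ar} every formal solution is approximated by true ones. For $d\ge2$ small divisors obstruct this reduction.

Jorba and Sim\'o \cite{JS} treated elliptic equilibrium points with invertible $Df(0)$ by KAM methods. For singular $Df(0)$, You \cite{You} and Xu \cite{Xu} allowed arbitrary perturbations of certain degeneracies of hyperbolic type, where no resonances with normal frequencies arise. Li and Shang \cite{LS} studied the elliptic-type degeneracy with leading part
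\begin{equation}\label{LSeq}
\dot v_1=\Omega_1v_1^3,\qquad \dot v_2=-\Omega_2v_3+d_1v_1^3,\qquad \dot v_3=\Omega_2v_2+d_2v_1^3,
\end{equation}
and its analogue for delay equations. They assume that one of the first two Taylor coefficients of the averaged perturbation is nonzero. Further results use conditions on a leading homogeneous term and on the perturbation \cite{CLW}, on the first nonzero averaged function \cite{CG,XLJ}, or a degree condition together with weak convexity \cite{DJL}.

Such conditions locate the solution at a finite order of perturbation theory, and so control its normal frequencies. Without them, the position of the solution could be decided by terms beyond all orders, and these terms could put it in resonance. Theorem \ref{T3} below shows that this can really happen.

The aim of this paper is to prove that, in the analytic case, both conclusions of the periodic theory hold for almost every $\omega$ and most small $\eps$. We assume nothing about the spectrum of $Df(0)$, the multiplicity of the equilibrium point, or the perturbation. A second aim is to obtain the same conclusions for delay equations.

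The closest earlier work is the proof of the Poincar\'e resonance conjecture by Tong, Qin and Li \cite{TQL}. They turn formal Puiseux branches into invariant tori of a nearly integrable Hamiltonian system. They add the normal eigenvalues to the unknowns, solve a square subsystem, and show that the flat residual vanishes by applying the three-circles theorem at auxiliary frequencies close to rational vectors. We use the same plan, and Lemma \ref{flat} is an abstract form of that last step. In their setting the unperturbed linearization is a nilpotent matrix. Here it may also have elliptic and hyperbolic eigenvalues, infinitely many in the delay case. This requires a zero--one law in the frequency for series with hyperbolic divisors (Lemma \ref{zeroone}) and a Newton scheme for a nonlocal equation (Lemma \ref{kam}). We also use Moser's modifying terms \cite{Mo} and the similarity principle \cite{Ve}. Boundary uniqueness theorems were applied to small divisor problems by Marmi and Sauzin \cite{MS}.

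\section{Statement of Results}

{\bf 2.1 Formal solutions and true solutions.} Consider
\begin{equation}\label{eq}
\dot x(t)=F\bigl(\omega t,x(t),x(t-T_1),\dots,x(t-T_p),\eps\bigr),\qquad x\in\R^n,
\end{equation}
with fixed delays $0=T_0<T_1<\dots<T_p$. The case $p=0$ is the ordinary differential equation \eqref{intro}. Write $X=(X_0,\dots,X_p)$ for the state arguments of $F$.

\medskip
{\bf (H1)} $F(\phi,X,\eps)=f(X)+\eps g(\phi,X,\eps)$, where $f$ and $g$ are real analytic for $\phi\in\T^d=\R^d/2\pi\Z^d$ and $(X,\eps)$ near $0$, and $f(0)=0$.

\medskip
{\bf (H2)} If $p\ge1$, each Taylor coefficient of $g$ in $(X,\eps)$ is a trigonometric polynomial in $\phi$. The degrees need not be bounded. If $p=0$, nothing is assumed.

\medskip
Put $\partial_\omega=\langle\omega,\partial_\phi\rangle$ and $\mathbf u(\phi)=(u(\phi-T_j\omega))_{j=0}^p$. A {\it response solution} is a solution $x=u(\omega t)$, where $u:\T^d\to\R^n$ satisfies
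\begin{equation}\label{inv}
\partial_\omega u=F(\phi,\mathbf u,\eps).
\end{equation}
A {\it formal solution} is a series
\begin{equation}\label{formal}
\hat u=\sum_{j\ge1}\eps^{j/q}u_j(\phi),\qquad q\in\mathbb N,\quad u_j\in C^\infty(\T^d,\R^n),
\end{equation}
that satisfies \eqref{inv} at every order. We denote by $[u]$ the mean over $\T^d$, and by $\|u\|_r$ the supremum of $|u|$ on $|{\rm Im}\,\phi|\le r$.

\begin{theorem}\label{T1}
Assume (H1) and (H2). There are $r>0$ and a set $\Omega\subset\R^d$ of full Lebesgue measure such that for $\omega\in\Omega$ the following are equivalent.

(a) There is a formal solution.

(b) There are $\gamma>0$ and smooth response solutions $u^\nu$, for a sequence $\eps_\nu\downarrow0$, with $\|u^\nu\|_{C^l}=O(\eps_\nu^\gamma)$ for every $l$.

(c) There are $\gamma>0$ and real analytic response solutions with $\|u\|_r=O(\eps^\gamma)$ for all $\eps$ in a set of density one at $0^+$.

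More precisely, for every formal solution \eqref{formal} and every $N$ there are a set $\mathcal E\subset(0,1)$ and real analytic response solutions $u_\eps$, $\eps\in\mathcal E$, such that
\begin{equation}\label{approx}
{\rm Meas}\bigl((0,\eps)\setminus\mathcal E\bigr)=O(\eps^N),\qquad
\Bigl\|u_\eps-\sum_{j<qN}\eps^{j/q}u_j\Bigr\|_r=O(\eps^N).
\end{equation}
\end{theorem}

{\bf 2.2 Equilibrium points of nonzero index.} The index of an isolated zero is its local Brouwer degree.

\medskip
{\bf (H3)} The origin is an isolated real zero of nonzero index of the map $f_0$, where

\qquad{\bf Case 1}\quad $f_0(x)=f(x,\dots,x)$, or

\qquad{\bf Case 2}\quad $f\equiv0$ and $f_0(x)=[g(\cdot,x,\dots,x,0)]$.

\medskip
By the {\L}ojasiewicz inequality, $|f_0(x)|\ge {\rm const}\,|x|^\ell$ near $0$ for some $\ell\ge1$.

\begin{theorem}\label{T2}
Assume (H1)--(H3). For almost every $\omega$ and every $N$, the equation \eqref{eq} has a real analytic response solution with $\|u_\eps\|_r=O(\eps^{1/\ell})$ for all $\eps$ in a set $\mathcal E$ with ${\rm Meas}((0,\eps)\setminus\mathcal E)=O(\eps^N)$.
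\end{theorem}

In Case 1, (H3) says nothing about $g$. Case 2 is an averaging theorem that needs no hyperbolicity. In both cases the complex zeros of $f_0$ need not be isolated.

\medskip
{\bf Remark 2.1} For $d\ge2$ neither exceptional set can be omitted. Let $z\in\C$, and let all Fourier coefficients of $g(\phi)$ be nonzero. The equation $\dot z=\ii z+\eps g(\omega t)$ has no response solution when some $\ko$ equals $1$. The equation $\dot z=\ii(1+\eps)z+\eps g(\omega t)$ has none when some $\ko$ equals $1+\eps$.

{\bf Remark 2.2} Our frequency vector is typical, while in \cite{JS,Xu,LS} it is prescribed, so we do not recover those statements literally. Assumption (H2) is used only in Lemma \ref{zeroone}. We do not know whether it can be removed.

\medskip
Analyticity in $\eps$ is essential.

\begin{theorem}\label{T3}
Let $d\ge2$. There are a polynomial vector field $f$ on $\R^{2d+6}$, whose only zero is $0$ and has index $2$, and a perturbation $g$, entire in $(\phi,x)$ and $C^\infty$ in $\eps$, with the following property. For almost every $\omega\in[1,2]^d$, the set of $\eps$ for which \eqref{intro} has a response solution with $\sup|x|\le1$ has density zero at $0^+$.
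\end{theorem}

Section 3 contains applications. In Section 4 we solve a modified equation by iteration. Section 5 gives the two uniqueness lemmas that allow us to remove the modifying terms. Theorem \ref{T1} is proved in Section 6, and Theorems \ref{T2} and \ref{T3} in Section 7. Three algebraic lemmas are in the Appendix.

\section{Quasi-periodic response in degenerate oscillators}

Consider first \eqref{LSeq}, with $\Omega_1\Omega_2\ne0$ and with the higher-degree terms allowed in \cite{LS}. The last two components vanish on a curve $(v_2,v_3)=O(v_1^3)$, and on this curve the first component is $\Omega_1v_1^3+O(v_1^4)$. So the index is $\pm1$ and $\ell=3$. Theorem \ref{T2} gives response solutions of size $O(\eps^{1/3})$ for every analytic perturbation.

Next consider the delayed van der Pol oscillator
\begin{equation}\label{vdp}
\ddot x+a(x^2-1)\dot x+x=\varphi(x(t-T))+\eps g(\omega t,x(t),x(t-T),\eps),
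\end{equation}
and the system of coupled oscillators
\begin{equation}\label{osc}
\ddot x+\Gamma(x,\dot x)\dot x+\nabla V(x)=\eps g(\omega t,x,\dot x,\eps),\qquad x\in\R^n.
\end{equation}
All functions are real analytic, and the matrix $\Gamma$ is arbitrary.

\begin{theorem}\label{T4}
The conclusion of Theorem \ref{T2} holds

(i) for \eqref{vdp} with any $a\in\R$ and $T>0$, if $\varphi(x)-x$ vanishes to odd order at $0$ and $g$ satisfies (H2);

(ii) for \eqref{osc}, if $V$ has a strict local minimum at $0$.
\end{theorem}

{\bf Proof.} Put $y=\dot x$. In (i), $f_0=(y,\,\varphi(x)-x-a(x^2-1)y)$. In (ii), $f_0=(y,\,-\nabla V-\Gamma y)$. Scaling $a$ or $\Gamma$ to zero does not change the zero set. Hence, up to sign, the index is that of $\varphi(x)-x$ or of $\nabla V$. The former is $\pm1$. A strict minimum of an analytic function is an isolated critical point, by the {\L}ojasiewicz gradient inequality, and its index is $1$. $\Box$

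\medskip
Part (i) covers the zero-Hopf case studied in \cite{LS}, and also multiple zero roots. Part (ii) covers, for example, $V=|x|^4$, whose critical point has infinite multiplicity when $n\ge2$.

\section{The iteration step}

Put $|k|=\sum|k_j|$ and $\kk=1+|k|$. Let $\mathcal H_\rho$ be the space of functions holomorphic in $|{\rm Im}\,\phi|<\rho$ and continuous up to the boundary. Fix $r$ so that $F$ is holomorphic for $|{\rm Im}\,\phi|\le3r$ and small $(X,\eps)$.

Write $F=\sum_jA_jX_j+F_1$, where $\sum_jA_jX_j$ is the linear part of $f$, and let $\Delta(\lambda)=\lambda I-\sum_jA_je^{-\lambda T_j}$. We use the standard splitting into center and hyperbolic directions \cite{HV,DGVW}. It provides real matrices $A,\Phi,\Psi$, a number $\alpha>0$ and a real matrix function $Y$ with $\int_\R e^{\alpha|t|}|Y(t)|dt<\infty$, with the following properties.

The matrix $A$ has size $m\times m$, and its eigenvalues are the roots of $\det\Delta$ on the imaginary axis. The center coordinate $\xi(t)\in\R^m$ is a bounded linear function of the history of $x$ at time $t$. For bounded continuous $h$, it maps the solutions of $\dot x=\sum A_jx(t-T_j)+h$ that are bounded on $\R$ bijectively onto those of $\dot\xi=A\xi+\Psi h$. The inverse is
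$$(x(t-T_j))_j=\Phi\xi(t)+\int_\R Y(t')h(t-t')\,dt'.$$
If $p=0$, then on each half-line $Y$ is a finite combination of decaying functions $t^je^{\lambda t}$.

For a square matrix $\Theta$ put $\mathcal Y_\Theta h=\int Y(t)h(\phi-t\omega)e^{-t\Theta}dt$. With $X=\mathbf u$, the equation \eqref{inv} is equivalent, for true and for formal solutions, to
$$X=\Phi\xi+\mathcal Y_0F_1(\phi,X,\eps),\qquad \partial_\omega\xi=A\xi+\Psi F_1(\phi,X,\eps).$$
For small $\eps$ and small $\xi\in\mathcal H_\rho$, $\rho\le2r$, the first equation is solved by contraction. Its solution $X(\xi)$ is holomorphic in $(\xi,\eps)$ and continuous in $\omega$. If $m=0$, this proves Theorems \ref{T1} and \ref{T2}. So let $m\ge1$. We are left with
\begin{equation}\label{red}
\partial_\omega\xi=A\xi+\mathcal N(\xi),\qquad \mathcal N(\xi)=\Psi F_1(\phi,X(\xi),\eps).
\end{equation}

Let $\Lambda$ be a complex matrix so close to $A$ that $|e^{t\Lambda}|\le Ce^{\alpha|t|/4}$ for $t\in\R$. We take $\Theta=0$ for vector functions $\eta$ and $\Theta=\Lambda$ for $m\times m$ matrix functions $\eta$. With $DF_1=D_XF_1(\phi,X(\xi),\eps)$, define
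$$\mathcal N'_\Theta\eta=\Psi\,DF_1\sum_{j\ge0}(\mathcal Y_\Theta\,DF_1)^j\Phi\eta=\int\kappa(\phi,dt)\,\eta(\phi-t\omega)e^{-t\Theta}.$$
Then $\mathcal N'_0=D\mathcal N(\xi)$. The kernel $\kappa$ is a point mass at $t=0$ plus an integrable density. It does not depend on $\Theta$, it is holomorphic in $(\xi,\eps)$, and
\begin{equation}\label{kappa}
\int e^{\alpha|t|}\|\kappa(\cdot,dt)\|_\rho\le C(\|\xi\|_\rho+|\eps|).
\end{equation}

We now introduce a constant vector $b$ and a constant matrix $M$ as modifying terms. Put $\mathcal T_\Theta\eta=\partial_\omega\eta+\eta\Theta-(A+M)\eta-\mathcal N'_\Theta\eta$. For the parameter $z=(c,\Lambda-A,\eps)$ we seek $w=(\xi,P,b,M)$ such that
\begin{equation}\label{mod}
\begin{gathered}
E_1:=\partial_\omega\xi-(A+M)\xi-\mathcal N(\xi)-b=0,\qquad E_2:=\mathcal T_\Lambda P=0,\\
[\xi]=c,\qquad[P]=I.
\end{gathered}
\end{equation}
Let $\mathcal L_\Lambda(v,V)=(\Lambda v,\Lambda V-V\Lambda)$, an operator in dimension $m'=m+m^2$. The spectrum $\Sigma$ of $\mathcal L_A$ is purely imaginary and contains $0$. Put
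\begin{equation}\label{dio}
\D_\tau=\{\omega:\ |\ii\ko-\lambda|\ge\kk^{-\tau}\ \hbox{ for all }k\ne0,\ \lambda\in\Sigma\},\qquad \D=\bigcup_\tau\D_\tau .
\end{equation}
The set $\D$ has full measure.

For $\omega\in\D$, the system \eqref{mod} has a unique formal power series solution $\hat w(z,\omega)$ with constant term $(0,I,0,0)$. Indeed, at order $j$ it prescribes first $(\partial_\omega-A)\xi_j-b_j$ and $[\xi_j]$, and then $\partial_\omega P_j-AP_j+P_jA-M_j$ and $[P_j]$. The same recursion gives uniqueness when $z$ is replaced by a formal curve $z(s)$ with $z(0)=0$.

Given $\sigma>0$, put $D_k(\Lambda,\omega)=\det(\ii\ko-\mathcal L_\Lambda)$ and
$$K_*(z,\omega)=\min\{|k|:\ k\ne0,\ |D_k(\Lambda,\omega)|<\kk^{-\sigma}\}\in\mathbb N\cup\{\infty\}.$$
Smoothness in a complex variable will mean smoothness in its real and imaginary parts.

\begin{lemma}\label{kam}
Let $\sigma>0$ and let $\mathcal O\subset\R^d$ be bounded. There are a complex ball $U$ about $z=0$ and a map $w:U\times\mathcal O\to\mathcal H_r$, smooth in $z$ and real for real $z$, such that

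(i) $w$ and each of its $z$-derivatives are bounded and continuous on $U\times\mathcal O$;

(ii) $\bar\partial_zw$ and each of its $z$-derivatives are $O(\exp(-K_*^{1/3}))$;

(iii) $w$ solves \eqref{mod} wherever $K_*=\infty$;

(iv) if $|D_k(A,\omega)|\ge2\kk^{-\sigma}$ for all $k\ne0$, then $K_*\ge C^{-1}|z|^{-1/(\sigma+m')}$, and the Taylor series of $w$ at $z=0$ is $\hat w$.
\end{lemma}

{\bf Proof. 1) Factorization.} Put $\nabla_\Theta v=\partial_\omega v+v\Theta-\Lambda v$. Differentiating $e^{t\Lambda}v(\phi-t\omega)e^{-t\Theta}$ in $t$ gives
$$v(\phi-t\omega)e^{-t\Theta}=e^{-t\Lambda}v(\phi)-\int_0^te^{(t'-t)\Lambda}(\nabla_\Theta v)(\phi-t'\omega)e^{-t'\Theta}dt'.$$
Inserting this into $\mathcal N'_\Theta(Pv)$, we obtain
\begin{equation}\label{fact}
\mathcal T_\Theta(Pv)=E_2v+\mathcal Q_\Theta\nabla_\Theta v,
\end{equation}
where
$$\mathcal Q_\Theta h=Ph+\int\kappa(\phi,dt)P(\phi-t\omega)\int_0^te^{(t'-t)\Lambda}h(\phi-t'\omega)e^{-t'\Theta}dt'.$$
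By \eqref{kappa}, the norm of $\mathcal Q_\Theta-I$ on $\mathcal H_\rho$ is $O(\|\xi\|_\rho+\|P-I\|_\rho+|\eps|)$.

\medskip
{\bf 2) One Newton step.} Let $\Pi_K$ be the set of small $z$ and $\omega\in\mathcal O$ with $|D_k|>\frac14\kk^{-\sigma}$ for $0<|k|\le K$. On $\Pi_K$,
\begin{equation}\label{res}
|(\ii\ko-\mathcal L_\Lambda)^{-1}|\le C\kk^{\sigma+m'},\qquad 0<|k|\le K.
\end{equation}
Let $r\le\rho\le2r$. Suppose that $w$ lies in a fixed small neighborhood of $(0,I,0,0)$ in $\mathcal H_\rho$, has the required means, and satisfies $\|E_1\|_\rho+\|E_2\|_\rho\le\epsilon$. We add to $w$ an increment $(Pv,PV,b',M')$.

Let $\mathcal Kv$ be the derivative of $\mathcal N'_\Lambda P$ with respect to $\xi$ in the direction $Pv$. The operator $\mathcal K$ is bounded. Let $\Gamma_K$ be the Fourier truncation to $|k|\le K$. We solve
\begin{equation}\label{hom}
\begin{aligned}
\nabla_0v&=\Gamma_Kh_1,&h_1&=\mathcal Q_0^{-1}(b'+M'\xi-E_1),&[Pv]&=0,\\
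\nabla_\Lambda V&=\Gamma_Kh_2,&h_2&=\mathcal Q_\Lambda^{-1}(M'P+\mathcal Kv-E_2),&[PV]&=0.
\end{aligned}
\end{equation}
By \eqref{res}, the nonzero Fourier modes determine first $v$ and then $V$ as affine functions of $([v],b',[V],M')$. The four equations for the means then form a square linear system for these unknowns.

At $(\xi,P,\eps)=(0,I,0)$ the matrix of this system is block triangular, with diagonal blocks $\pm I$. The division by small divisors is bounded from $\mathcal H_r$ to $\mathcal H_{r/2}$ and from $\mathcal H_{r/2}$ to $\mathcal H_{r/4}$, uniformly in $K$. So in general the matrix differs from the triangular one by $O(\|\xi\|_r+\|P-I\|_r+|\eps|)$, uniformly in $K$, and its inverse is bounded. Thus \eqref{hom} has a unique solution, with norm at most $CK^C\epsilon$ in $\mathcal H_\rho$.

By \eqref{fact}, the new errors are
$$E_2v-\mathcal Q_0(I-\Gamma_K)h_1\qquad\hbox{and}\qquad E_2V-\mathcal Q_\Lambda(I-\Gamma_K)h_2,$$
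up to Taylor remainders that are quadratic in the increment. In $\mathcal H_{\rho-\delta}$ they are therefore at most
\begin{equation}\label{new}
CK^C\bigl(\epsilon^2+\delta^{-d}e^{-K\delta/2}\epsilon\bigr).
\end{equation}

{\bf 3) Iteration and extension.} Set
$$r_\nu=r(1+2^{-\nu}),\qquad\epsilon_\nu=\epsilon_0^{(3/2)^\nu},\qquad K_\nu=4r^{-1}3^\nu\log(1/\epsilon_0).$$
Start from $w_0=(c,I,0,0)$, whose errors are $O(|z|)$. Choose first $\epsilon_0$ small, and then $U$ so small that these errors are at most $\epsilon_0$ on $2U$. By \eqref{new} we obtain $w_{\nu+1}$ on $\Pi_{K_\nu}$, with errors at most $\epsilon_{\nu+1}$ in $\mathcal H_{r_{\nu+1}}$ and with $\|w_{\nu+1}-w_\nu\|_{r_\nu}\le CK_\nu^C\epsilon_\nu$. The sum of these increments is small, so the step can always be repeated. Each $w_\nu$ is holomorphic in $z$, continuous in $(z,\omega)$, and real for real $z$.

Let $\chi:\C\to[0,1]$ be smooth, with $\chi(\zeta)=0$ for $|\zeta|\le1/2$ and $\chi(\zeta)=1$ for $|\zeta|\ge3/4$. Define
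$$w=w_0+\sum_{\nu\ge0}\chi_\nu\,(w_{\nu+1}-w_\nu),\qquad\chi_\nu=\prod_{0<|k|\le K_\nu}\chi(\kk^\sigma D_k).$$
We have $|\partial_\Lambda D_k|\le C\kk^{m'}$. So each point of the support of $\chi_\nu$ is the center of a $z$-ball of radius $C^{-1}K_\nu^{-\sigma-m'}$ in $\Pi_{K_\nu}$. By Cauchy's estimates, the $C^l$ norm in $z$ of the $\nu$-th term is at most $C_lK_\nu^{C_l}\epsilon_\nu$. This proves (i).

The terms with $K_\nu<K_*$ are holomorphic near $z$. Since $\log(1/\epsilon_\nu)$ is a constant times $K_\nu^{\log_3(3/2)}$ and $\log_3(3/2)>1/3$, the other terms satisfy (ii). If $K_*=\infty$, then $w=\lim w_\nu$, which proves (iii).

In (iv), the bound on $K_*$ follows from the bound on $\partial_\Lambda D_k$. Hence $\chi_0=\dots=\chi_\nu=1$ for $|z|\le C^{-1}K_\nu^{-\sigma-m'}$, and each Taylor coefficient of $w_{\nu+1}$ tends to that of $w$. By Cauchy's estimates on the same ball, each Taylor coefficient of the errors of $w_{\nu+1}$ tends to zero. Also $w(0,\omega)=(0,I,0,0)$. Formal uniqueness gives (iv). $\Box$

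\section{Two uniqueness lemmas}

In this section \eqref{dio} is used for any finite set $\Sigma\subset\ii\R$ containing $0$. We need the following fact.

\medskip
{\bf (F)} {\it Let $\omega_0\in\D_{\tau_0}$, $l\ge1$ and $\tau>d+(\tau_0+1)l$. For large $H$, every cube of side $H^{-l}$ in $\{|\omega-\omega_0|_\infty\le2/H\}$ meets $\D_\tau$ in a set of positive measure.}

\medskip
Indeed, the inequalities in \eqref{dio} with $\kk^{\tau_0+1}\le H/4$ hold on the whole cube. The others remove a fraction $O(H^{l-(\tau-d)/(\tau_0+1)})$ of it.

\begin{lemma}\label{flat}
Let $\omega_0\in\D$, and let finitely many triples $(\lambda_j,\beta_j,a_j)\in\Sigma\times(\C\setminus\{0\})\times\mathbb N$ be given. There is $\tau$, with $\omega_0\in\D_\tau$, such that the following holds for every $\mu\ge3$.

Let a vector function $B(s,\omega)$ and scalar functions $h_j(s,\omega)$ be defined for complex $|s|<s_0$ and $\omega\in\D_\tau$ near $\omega_0$. Let them be $C^1$ in $s$ and continuous in $\omega$ at $\omega_0$. Put
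$$K(s,\omega)=\min\bigl\{|k|:\ k\ne0,\ |\ii\ko-\lambda_j-h_j|<\kk^{-\mu\tau}\hbox{ for some }j\bigr\}.$$
Assume that

(1) $h_j-\beta_js^{a_j}$ is $o(|s|^{a_j})$, and its first derivatives in $s$ are $o(|s|^{a_j-1})$, as $(s,\omega)\to(0,\omega_0)$;

(2) $|B|\le C$ and $|\bar\partial_sB|\le C|B|+C\exp(-K^{1/4})$;

(3) for each $\omega$, $B=O(|s|^l)$ for every $l$.

Then $B(s,\omega_0)=0$ and $K(s,\omega_0)=\infty$ whenever $|s|$ lies outside a set $\mathcal X$ with ${\rm Meas}(\mathcal X\cap(0,\rho))=O(\rho^{\mu-1})$.
\end{lemma}

{\bf Proof.} We may decrease $s_0$ and the neighborhood of $\omega_0$. Write $s=e^\zeta$ with $\zeta=-x+\ii\theta$, and call $x$ the level. The constants $c_0,\varrho_0,C_1,C_2$ below depend only on the triples. Let $J-1$ be $d$ times the number of triples, and put
$$L=12C_1+C_2+2,\qquad L_1=L^{J+1}.$$
Choose $\tau$ so that $2^{-\tau}\le c_0/4$ and (F) applies with $l=(4L_1+3)(d+1)$.

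\medskip
{\bf 1) Removal of the term $C|B|$.} By (2) we can write $\bar\partial B=\mathcal AB+B_1$, where $\mathcal A$ is a uniformly bounded measurable matrix and $|B_1|\le C\exp(-K^{1/4})$. Let $\mathcal C$ be the Cauchy transform on the disc $|s|<s_0$. It is a right inverse of $\bar\partial$, of norm at most $2s_0$ on $L^\infty$. For small $s_0$, the equation $Z=I-\mathcal C(Z\mathcal A)$ has a continuous solution with $|Z-I|\le1/2$, and $\bar\partial(ZB)=ZB_1$ as distributions.

Replace $B$ by a small constant multiple of $ZB$. This changes $|B|$ only by bounded factors, and now
\begin{equation}\label{dbar}
|B|\le1,\qquad|\bar\partial B|\le\exp(-K^{1/4}),
\end{equation}
both in the variable $s$ and in the variable $\zeta$.

\medskip
{\bf 2) Smallness near zero.} If $k$ and $j$ satisfy the inequality defining $K$, then
\begin{equation}\label{size}
\tfrac12|\ii\ko-\lambda_j|\le|h_j|\le2|\ii\ko-\lambda_j|.
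\end{equation}
Hence $K\ge C^{-1}|s|^{-1/\tau}$, and $|s^{-l}\bar\partial B|\le(Cl)^{4\tau l}$ for all $l\ge1$. By (3), the function $s^{-l}B-\mathcal C(s^{-l}\bar\partial B)$ is holomorphic in the whole disc. The maximum principle gives $|B|\le(|s|(Cl)^{4\tau})^l$, with a larger $C$. Taking $l=\lceil Q\rceil$, we find, uniformly in $\omega$,
\begin{equation}\label{start}
|B|\le e^{-Q}\qquad\hbox{for }x\ge C\log Q,\quad Q\ge2.
\end{equation}

{\bf 3) Propagation of smallness.} Choose $\theta_0$, $c_0>0$ and $\varrho_0<1/4$ so that $|{\rm Re}(\beta_je^{\ii a_j\theta})|\ge c_0|\beta_j|$ for all $j$ and $|\theta-\theta_0|\le4\varrho_0$. In this strip $|{\rm Re}\,h_j|\ge c_0|h_j|/2$. Therefore $|\ii y-h_j|\ge c_0|y|/4$ for all real $y$. So $K=\infty$ and $B$ is holomorphic in the strip.

Let $D(\zeta,\varrho)$ denote a disc, with $\varrho\le\varrho_0$. Subtracting a Cauchy transform and applying Hadamard's three-circles theorem, we obtain the following for all $Q$ above an absolute constant.

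\smallskip
(D) If $|\bar\partial B|\le e^{-Q}$ on $D(\zeta,4\varrho)$ and $|B|\le e^{-Q}$ on $D(\zeta,\varrho)$, then $|B|\le e^{-Q/3}$ on $D(\zeta,2\varrho)$.

\smallskip
Let $\mathcal P(x,Q)$ be the statement that $|B|\le e^{-Q}$ on $D(-x+\ii\theta_0,\varrho_0)$. We have two rules, valid whenever the resulting exponent is large.

\smallskip
(S) $\mathcal P(x,Q)$ implies $\mathcal P(x',Qe^{-C_1(1+|x-x'|)})$.

(A) Let $x'\le x-1$, and let $|\bar\partial B|\le e^{-Q}$ at all levels in $[x'-2,x+2]$. Then $\mathcal P(x,Q)$ implies $\mathcal P(x',C^{-1}Q/(x-x'))$.

\smallskip
Rule (S) follows by repeating (D) along the strip. For (A), a bounded number of applications of (D) spreads the smallness around the circle of level $x$. We then subtract a Cauchy transform on the annulus between the levels $x'-2$ and $x$, and use the three-circles theorem on that annulus.

\medskip
{\bf 4) Auxiliary frequencies.} Let $H\to\infty$ along a sequence of real numbers such that ${\rm dist}(\lambda,\ii H^{-1}\Z)\ge2H^{-2}$ for all nonzero $\lambda\in\Sigma$. Put $\delta=H^{-4L_1-3}$, and let $\mathbf p\in\Z^d$ be the integer part of $H\omega_0$. By (F) there is
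$$\omega_H=H^{-1}\mathbf p+(\delta,\delta^2,\dots,\delta^d)+\omega'\in\D_\tau,\qquad|\omega'|_\infty\le\delta^{d+1}.$$
From now on $\omega=\omega_H$ and $H$ is large.

Let $0<|k|\le H^{4L_1}$. Then $\ko$ is within $2H^{-3}$ of $H^{-1}\langle k,\mathbf p\rangle$. So $|\ii\ko-\lambda_j|\ge H^{-2}$, unless $\lambda_j=0$ and $\langle k,\mathbf p\rangle=0$. In that case
$$\delta^i/2\le|\ko|\le2|k|\delta^i,$$
where $k_i$ is the first nonzero entry of $k$.

Let $x_1\le\dots\le x_J$ be the numbers $4\log H$ and $a_j^{-1}i\log(1/\delta)+C$, $1\le i\le d$, where $C$ is a large constant. By \eqref{size} and (1), for $H\le Q\le H^{L_1}$ we have $K\ge Q^4$ outside the intervals of levels $[x_i-5\log Q,\,x_i-3]$. Thus
\begin{equation}\label{gaps}
|\bar\partial B|\le e^{-Q}\qquad\hbox{for }x\notin\bigcup_{i=1}^J[x_i-5\log Q,\,x_i-3].
\end{equation}
It is important that the right endpoints do not depend on $Q$. By \eqref{start}, $\mathcal P(x_{J+1},H^{L_1})$ holds for some $x_{J+1}\ge x_J$ with $x_{J+1}=O(\log H)$. We claim that
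$$\mathcal P(x_{i+1},Q^L)\ \Longrightarrow\ \mathcal P(x_i,Q)\qquad\hbox{if }H\le Q,\quad Q^L\le H^{L_1}.$$
Put $x'=x_{i+1}-11\log Q$. If $x'<x_i+1$, the claim follows from (S). Otherwise (S) gives $\mathcal P(x',Q^2)$. By \eqref{gaps}, $|\bar\partial B|\le e^{-Q^2}$ at the levels in $[x_i-2,x'+2]$. Since $x'-x_i=O(\log H)$, rule (A) gives $\mathcal P(x_i,Q)$.

Using the claim $J$ times, we obtain $\mathcal P(x_1,H^L)$. Since $x_1\le4\log H$, rule (S) gives, for each fixed large $x$,
\begin{equation}\label{reach}
\mathcal P(x,H^{L-5C_1}).
\end{equation}

{\bf 5) Passage around a circle.} Call a level $x$ good for $H$ if, on the whole circle of level $x$ and for all $j$ and $k\ne0$,
\begin{equation}\label{good}
|\ii\ko-\lambda_j-h_j|\ge2\kk^{-\mu\tau},\qquad{\rm dist}(\lambda_j+h_j,\ii H^{-1}\Z)\ge H^{-2}.
\end{equation}
On such a circle, the divisors with $|k|\le H^{4L_1}$ are also at least $\frac13(H^{-2}+|{\rm Re}\,h_j|)$. Put
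$$\varrho(\theta)=\min\Bigl\{\varrho_0,\ c_1\min_j\bigl(H^{-2}+e^{a_jx}|{\rm Re}\,h_j|\bigr)\Bigr\},$$
with $c_1>0$ small and depending only on the triples. By (1), $\varrho$ is $\frac12$-Lipschitz, and on $D(-x+\ii\theta,4\varrho(\theta))$ each of these divisors keeps at least half of its size. So $K>H^{4L_1}$ on that disc.

By (1) again, $e^{a_jx}{\rm Re}\,h_j$ is $C^1$-close to ${\rm Re}(\beta_je^{\ii a_j\theta})$, whose zeros are simple. Hence $\int_0^{2\pi}d\theta/\varrho=O(\log H)$, with a constant that depends only on the triples. Thus $O(\log H)$ applications of (D), with steps $\varrho/2$, go around the circle. They divide the exponent by at most $H^{C_2}$. By \eqref{reach},
\begin{equation}\label{small}
|B|\le e^{-H}\quad\hbox{on the circle of level }x,\hbox{ if }x\hbox{ is good for }H.
\end{equation}

{\bf 6) Measure estimate.} Consider the levels in $[x_*,x_*+1]$, with $x_*$ large. By (1), $h_j$ is bi-Lipschitz on $\zeta$-discs of a fixed radius, with ratio comparable to $e^{-a_jx_*}$. So the levels at which $h_j$ meets a given disc of radius $\eta$ have measure at most $C\eta e^{a_jx_*}$.

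The first inequality in \eqref{good} can fail only if $\kk^{-\tau}\le Ce^{-a_jx_*}$. Summing over such $k$, we see that it excludes measure at most
$$C\sum\kk^{-(\mu-1)\tau}\le Ce^{-(\mu-2)x_*}.$$
The second inequality involves $O(H)$ discs of radius $H^{-2}$. The measure it excludes tends to zero as $H\to\infty$.

By Fatou's lemma, all levels in $[x_*,x_*+1]$ outside a set of measure $Ce^{-(\mu-2)x_*}$ are good for infinitely many $H$. For these levels we return to the original $B$ and let $H\to\infty$ in \eqref{small} and \eqref{good}. We obtain $B(s,\omega_0)=0$ and $K(s,\omega_0)=\infty$. $\Box$

\medskip
Let $\mathcal R$ be the ring of real functions on $\D$ generated by $\mathbb Q$, the entries of $A$, the numbers ${\rm Im}\,\lambda$ with $\lambda\in\Sigma$, and the coefficients of the series $\hat b$ and $\hat M$ from Section 4. This ring is countable.

\begin{lemma}\label{zeroone}
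Every $R\in\mathcal R$ is continuous on each $\D_\tau$. If $R$ vanishes on a set of positive measure, then it vanishes on all of $\D$.
\end{lemma}

{\bf Proof.} Each coefficient of $\hat w$ is obtained from Taylor coefficients of $F$ by finitely many linear combinations, products, means and Fourier multipliers. The multipliers are
$$(\ii\ko-\lambda)^{-1}\quad(k\ne0),\qquad\int t^jY(t)e^{-t(\ii\ko+\lambda)}dt,\qquad\lambda\in\Sigma.$$
If $p\ge1$, only finitely many $k$ occur, by (H2). Then $R$ is a real analytic function on $\R^d$ divided by a polynomial with no zeros in $\D$, and the lemma follows.

Let $p=0$. Then the second multiplier is a rational function of $\ko$ with no real poles, vanishing at infinity. So $R$ is a finite sum of series
\begin{equation}\label{series}
\sum_{k^1,\dots,k^l\ne0}a(k^1,\dots,k^l)\prod_{j=1}^l\frac1{\ii\langle k^j,\omega\rangle-\lambda_j},\qquad l\ge0.
\end{equation}
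Here the coefficients $a$ decay exponentially and do not depend on $\omega$, and each $\lambda_j$ either lies in $\Sigma$ or has nonzero real part. These series converge uniformly on $\D_\tau$, which gives the continuity. Let $\D^0_\tau$ and $\D^0\supset\D$ be the sets \eqref{dio} for $\Sigma=\{0\}$.

We use the Luzin--Privalov theorem \cite{Ko}: a holomorphic function in a half-plane or sector, with nontangential limit zero on a boundary set of positive measure, vanishes identically.

\medskip
{\bf 1) Series with all $\lambda_j=0$.} Such an $R$ is defined on $\D^0$. Take a line parallel to a coordinate axis that meets $\D^0$. Then $R$ extends holomorphically to the upper half-plane in that coordinate. In a nontangential cone at a point $\omega_*\in\D^0$ of the line we have $|\ko|\ge C^{-1}|\langle k,\omega_*\rangle|$ for all $k$. So the nontangential limit is $R(\omega_*)$.

Hence the zero set of $R$ is null or of full measure on almost every line parallel to an axis. Its indicator function is then invariant, almost everywhere, under all translations. If the zero set has positive measure, it therefore has full measure. By (F) and the continuity on $\D^0_\tau$, $R$ vanishes on all of $\D^0$.

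\medskip
{\bf 2) The general case.} For $\omega\in\D^0$, let $\tilde R(s,\omega)$ be obtained by replacing each factor in \eqref{series} with
$$\frac{s}{\ii\langle k^j,\omega\rangle-s\lambda_j}.$$
Choose a sector $S=\{0<\arg s<\theta_1\}$ in which ${\rm Re}(s\lambda_j)\ne0$ for all nonzero $\lambda_j$. Then $\tilde R$ is holomorphic in $S$. As in step 1, its nontangential limit at $s>0$ is $R(\omega/s)$ whenever $\omega/s\in\D$.

On a ray in $S$ we have $|\ii\ko-s\lambda_j|\ge C^{-1}|\ko|$. So along the ray $\tilde R$ can be differentiated termwise up to $s=0$. Its Taylor coefficients $R_i(\omega)$ at $s=0$ are series of the type treated in step 1.

Suppose that $R$ vanishes on a set of positive measure. By Fubini's theorem and the Luzin--Privalov theorem, $\tilde R(\cdot,\omega)\equiv0$ in $S$ for a set of $\omega$ of positive measure. By step 1, every $R_i$ vanishes on all of $\D^0$.

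Now fix any $\omega_0\in\D$. We apply Lemma \ref{flat} with $\Sigma=\{0\}$, $\mu=3$, the triples $(0,\lambda_j,1)$ for $\lambda_j\ne0$, and $h_j=s\lambda_j$. Define $B$ from $\tilde R$ by multiplying each factor with $\lambda_j\ne0$ by
$$\chi\bigl(\langle k^j\rangle^{3\tau}(\ii\langle k^j,\omega\rangle-s\lambda_j)\bigr).$$
Then $B$ is smooth in $s$ and continuous in $\omega\in\D^0_\tau$. Only terms with some $|k^j|\ge K$ contribute to $\bar\partial B$, so (2) holds. The Taylor series of $B$ is $\sum R_is^i=0$, so (3) holds.

Thus $B(\cdot,\omega_0)$ vanishes on a circle on which all the cutoffs equal $1$. So $\tilde R(\cdot,\omega_0)$ vanishes on an arc in $S$, and hence in all of $S$. Letting $s\to1$ nontangentially gives $R(\omega_0)=0$. $\Box$

\section{Proof of Theorem \ref{T1}}

Let $\Omega$ be the set of $\omega\in\D$ at which no nonzero element of $\mathcal R$ vanishes. It has full measure, by Lemma \ref{zeroone}. Fix $\omega_0\in\Omega$. Evaluation at $\omega_0$ identifies $\mathcal R$ with a subring of $\R$. Evaluation at any $\omega\in\D$ then becomes a ring homomorphism $\iota_\omega:\mathcal R\to\R$.

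Cauchy's estimates show that (c) implies (b). In steps 1--4 we prove \eqref{approx}, so that (a) implies (c). In step 5 we show that (b) implies (a).

\medskip
{\bf 1) The formal equations.} Let $\hat u$ be a formal solution at $\omega_0$. Put $\eps=s^q$, and let $\hat\xi(s)$ be the corresponding formal solution of \eqref{red}. There are real formal series $P(s)=I+O(s)$ and $\Lambda(s)=A+O(s)$ with $[P]=I$ that solve $\mathcal T_\Lambda P=0$ for $\xi=\hat\xi$ and $M=0$. Indeed, the equation of order $j$ prescribes $\partial_\omega P_j-AP_j+P_jA+\Lambda_j$. By formal uniqueness in \eqref{mod}, the series $\hat b$ and $\hat M$ vanish along the curve $z(s)=([\hat\xi],\Lambda(s)-A,s^q)$.

By Puiseux's theorem, after replacing $q$ by a multiple we may write the eigenvalues of $\mathcal L_{\Lambda(s)}$ as
$$\lambda_j+\hat h_j(s),\qquad\lambda_j\in\Sigma,\quad\hat h_j\in s\,\C[[s]],\quad1\le j\le m'.$$
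Call $j$ moving if $\hat h_j\ne0$, and in that case write $\hat h_j=\beta_js^{a_j}+\cdots$ with $\beta_j\ne0$. Let $\tau$ be given by Lemma \ref{flat} for the moving triples. Put $\mu=qN+2$ and $\sigma=m'\mu\tau+1$. Apply Lemma \ref{kam} on a neighborhood of $\omega_0$. Its part (iv) applies to every $\omega\in\D_\tau$ in this neighborhood.

Let the unknown $y$ consist of $c$, $\Lambda-A$, and two numbers $y_j^1,y_j^2$ for each moving $j$. Put $h_j=y_j^1+\ii y_j^2$ for moving $j$, and $h_j=0$ otherwise. The coefficients, with respect to $\lambda$, of
\begin{equation}\label{char}
\det(\lambda-\mathcal L_\Lambda)-\prod_{j=1}^{m'}(\lambda-\lambda_j-h_j)
\end{equation}
have the form $G^1+\ii G^2$, where $G^1$ and $G^2$ are real polynomials in $y$. Let $G(y,s,\omega)$ consist of all these polynomials, and of the components of $b$ and $M$ from Lemma \ref{kam} at $z=(c,\Lambda-A,s^q)$.

The map $G$ is defined for small complex $(y,s)$, and it is real for real arguments. Its Taylor series $\hat G$ at $\omega_0$ has coefficients in $\mathcal R$, and its Taylor series at $\omega\in\D_\tau$ is $\iota_\omega\hat G$. We have found a real formal curve $\hat y(s)$ with $\hat G(\hat y(s),s)=0$.

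\medskip
{\bf 2) Solution of a square system.} Apply Lemma \ref{square} of the Appendix to $\hat G$ and $\hat y$. Choose the order $N_1>2e$ there so that $N_1-e$ exceeds $qN$ and all $a_j$. We use the notation of that lemma. By Lemma \ref{extend}, for $\omega\in\D_\tau$ near $\omega_0$ the maps $\iota_\omega$ extend to $\mathcal R'$, and they tend to the identity as $\omega\to\omega_0$. Let $\pi_\omega$, $J_\omega$ and $\hat\eta_\omega$ be the images of $\pi$, $J$ and $\hat\eta$. All the formal identities of Lemma \ref{square} are preserved by $\iota_\omega$.

Form a function $\mathbf g(y,s,\omega)$ from $G$ by the same polynomial expressions that give $\hat{\mathbf g}$ from $\hat G$, using derivatives with respect to ${\rm Re}\,y$. For complex $|\eta|\le1$ and small $s\ne0$ put
$$W(\eta,s,\omega)=s^{-N_1}J_\omega(s)\,\mathbf g\bigl(\pi_\omega(s)+s^{N_1-e}(\eta,0),s,\omega\bigr).$$
The Taylor series of $s^{N_1}W$ in $(s,\bar s)$ is the image of \eqref{hensel} under $\iota_\omega$. It contains no $\bar s$ and is divisible by $s^{N_1}$. By Taylor's formula and Lemma \ref{kam}(i), $W$ extends smoothly to $s=0$, with bounds uniform in $\omega$, and $W(\eta,0,\omega)=\iota_\omega(\mathfrak d_0)\eta$.

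The implicit function theorem gives a unique small solution $\eta(s,\omega)$ of $W=0$ on a disc $|s|<s_0$ that does not depend on $\omega$. It is smooth in $s$ with uniform bounds, continuous in $\omega$ at $\omega_0$, and real for real $s$. By formal uniqueness its Taylor series is $\hat\eta_\omega$. Put
$$y(s,\omega)=\pi_\omega(s)+s^{N_1-e}(\eta(s,\omega),0),\qquad B(s,\omega)=G(y(s,\omega),s,\omega).$$
Let $z(s,\omega)$ and $h_j(s,\omega)$ be the corresponding values of $z$ and $h_j$.

\medskip
{\bf 3) Vanishing of the residual.} We check the hypotheses of Lemma \ref{flat}. Condition (1) holds because $\iota_\omega$ keeps the zero coefficients of $\pi$ equal to zero, and the other coefficients converge. Condition (3) follows from the last assertion of Lemma \ref{square}.

For (2), let $K_*=K_*(z(s,\omega),\omega)$. By Lemma \ref{kam}(ii), $W_{\bar\eta}$ and $W_{\bar s}$ are $O(|s|^{-N_1}\exp(-K_*^{1/3}))$ along the solution. Differentiation of $W=0$ gives
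$$W_\eta\eta_{\bar s}+W_{\bar\eta}\overline{\eta_s}+W_{\bar s}=0,$$
and $W_\eta$ has a bounded inverse. So $\eta_{\bar s}$ and $\bar\partial B$ satisfy the same bound. Since $K_*\ge C^{-1}|s|^{-1/(\sigma+m')}$, we obtain
$$|\bar\partial B|\le C\exp(-K_*^{1/4}).$$
If $K_*\ge K$, this proves (2). Otherwise there is $k$ with $|k|=K_*<K$ and $|D_k|<\kk^{-\sigma}$, while
\begin{equation}\label{prod}
\prod_{j=1}^{m'}|\ii\ko-\lambda_j-h_j|\ge\kk^{-m'\mu\tau}\ge2\kk^{-\sigma}.
\end{equation}
At $\lambda=\ii\ko$ the expression \eqref{char} is $O(\kk^{m'}|B|)$. Therefore $|B|\ge C^{-1}\kk^{-\sigma-m'}$, and so $\exp(-K_*^{1/4})\le C|B|$. Thus (2) holds in this case too.

\medskip
{\bf 4) The response solutions.} By Lemma \ref{flat}, $B(s,\omega_0)=0$ and $K(s,\omega_0)=\infty$ for small real $s>0$ outside $\mathcal X$. For these $s$ the polynomial \eqref{char} vanishes, and \eqref{prod} holds for all $k\ne0$. So $K_*=\infty$. By Lemma \ref{kam}(iii), $w(z(s,\omega_0),\omega_0)$ is a real solution of \eqref{mod}, and it has $b=M=0$. Its component $\xi$ solves \eqref{red}. The first block of $X(\xi)$ is then a response solution $u_\eps\in\mathcal H_r$.

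This solution is the restriction of a smooth function of $s$ with values in $\mathcal H_r$. Since $y(s,\omega_0)$ agrees with $\hat y$ through order $qN$, the Taylor series of this function agrees with $\hat u$ through the same order. Together with the bound on $\mathcal X$ and the choice of $\mu$, this gives \eqref{approx}.

\medskip
{\bf 5) The converse.} Let $\omega\in\D$. The roots of $\det\Delta$ on the imaginary axis lie in $\Sigma$. Hence $|\Delta(\ii\ko)^{-1}|\le C\kk^C$ for $k\ne0$. So there are unique real formal series $U(\phi;c,\eps)$ and $\mathfrak b(c,\eps)$ in $(c,\eps)\in\R^n\times\R$, without constant terms, such that
\begin{equation}\label{bif}
\partial_\omega U=F(\phi,\mathbf U,\eps)-\mathfrak b,\qquad[U]=c.
\end{equation}
Every real formal curve $c(s)$ with $c(0)=0$ and $\mathfrak b(c(s),s^q)=0$ gives a formal solution. Let $U^N$ and $\mathfrak b^N$ be the Taylor polynomials of degree $N$.

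Assume (b), with $\gamma\le1/2$. Put $c_\nu=[u^\nu]$ and $v=u^\nu-U^N(\cdot;c_\nu,\eps_\nu)$. Then $[v]=0$ and, in every $C^l$,
$$\Delta(\partial_\omega)v=F_1(\phi,\mathbf u^\nu,\eps_\nu)-F_1(\phi,\mathbf U^N,\eps_\nu)+\mathfrak b^N(c_\nu,\eps_\nu)+O(\eps_\nu^{\gamma N}).$$
The difference of the two values of $F_1$ is $O(\eps_\nu^\gamma\|v\|_{C^l})$ in $C^l$. The nonzero Fourier modes give, for a fixed $l_0$,
$$\|v\|_{C^l}\le C_l\bigl(\eps_\nu^\gamma\|v\|_{C^{l+l_0}}+\eps_\nu^{\gamma N}\bigr).$$
Iterating $N$ times, we get $v=O(\eps_\nu^{\gamma N})$. The mean of the equation now gives $\mathfrak b^N(c_\nu,\eps_\nu)=O(\eps_\nu^{\gamma N})$. Lemma \ref{arc} yields (a). This completes the proof of Theorem \ref{T1}.

\section{Proof of Theorems \ref{T2} and \ref{T3}}

{\bf Proof of Theorem \ref{T2}.} Let $\omega\in\Omega$. In \eqref{bif} we have $U=c+O(\eps)$. In Case 1, $\mathfrak b=f_0(c)+O(\eps)$. In Case 2, $\mathfrak b=\eps(f_0(c)+O(\eps))$, and we replace $\mathfrak b$ by $\mathfrak b/\eps$.

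Let $N>\ell$. Then $|\mathfrak b^N-f_0|\le C\eps+C|c|^{N+1}$. If $C'$ is large and $\eps$ is small, this is less than $|f_0|$ on the sphere $|c|=C'\eps^{1/\ell}$. Since the index is nonzero, $\mathfrak b^N(\cdot,\eps)$ has a zero inside the sphere. Lemma \ref{arc} gives a real formal curve with $\mathfrak b(c(s),s^q)=0$, and hence a formal solution.

Along this curve $f_0(c(s))=O(s^q)$. The {\L}ojasiewicz inequality, applied to a Taylor polynomial of $c(s)$, shows that $c(s)$ has order at least $q/\ell$. So the formal solution is $O(\eps^{1/\ell})$, and the theorem follows from \eqref{approx}. $\Box$

\medskip
{\bf Proof of Theorem \ref{T3}.} The variables are a quaternion $\mathbf q$, with first imaginary coordinate $q_1$, and complex numbers $w_1,\dots,w_d,z$. The field
$$f=\bigl(\mathbf q^2,\,-w_1,\dots,-w_d,\ \ii(1+q_1^2)z\bigr)$$
vanishes only at $0$. Its index is the degree of quaternionic squaring, which is $2$. For $0<\delta<1$ consider the perturbed system
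\begin{equation}\label{ex}
\begin{gathered}
\dot{\mathbf q}=\mathbf q^2+\delta^2-\eta\mathbf v,\qquad\dot w_j=-w_j+\delta e^{\ii\omega_jt},\\
\dot z=\ii(1+q_1^2)z+\delta\sum_ke^{-|k|^2}e^{\ii\ko t}.
\end{gathered}
\end{equation}
Here $\eta>0$, and $\mathbf v$ is a polynomial in $|w_1|^2,\dots,|w_d|^2$ with purely imaginary quaternion values. Both are chosen below.

On a response solution, $|w_j|^2=\delta^2/(1+\omega_j^2)$. So $\mathbf v=\mathbf v(\omega)$ is constant in time. Suppose that $\mathbf v(\omega)\ne0$. Then $-\delta^2+\eta\mathbf v$ has exactly two square roots $\pm\mathbf q_0$, and ${\rm Re}\,\mathbf q_0\ne0$. From $\mathbf q^2-\mathbf q_0^2=(\mathbf q-\mathbf q_0)\mathbf q+\mathbf q_0(\mathbf q-\mathbf q_0)$, and the same identity for $-\mathbf q_0$, we obtain
$$\frac d{dt}\log\frac{|\mathbf q-\mathbf q_0|}{|\mathbf q+\mathbf q_0|}=2\,{\rm Re}\,\mathbf q_0$$
on every nonconstant solution. Such a solution is not recurrent. So a response solution has $\mathbf q=\pm\mathbf q_0$. As $\eta\to0$, these roots tend to $\pm\delta\mathbf v/|\mathbf v|$.

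For rationally independent $\omega$ the numbers $\ko$ are dense in $\R$. So we can choose finitely many disjoint compact sets of such $\omega$ in $[1,2]^d$, of total measure greater than $1-\delta$, and for each set a vector $k$ with $0<\ko-1<\delta^2$ on that set. On their union choose a continuous unit imaginary quaternion $\mathbf v_*(\omega)$ with first coordinate $\delta^{-1}(\ko-1)^{1/2}$.

The functions $\delta^2/(1+\omega_j^2)$ separate the points of $[1,2]^d$. By the Stone--Weierstrass theorem, we can take $\mathbf v(\omega)$ so close to $\mathbf v_*(\omega)$, and then $\eta$ so small, that on these sets
$$|\ko-1-q_1^2|<\delta e^{-|k|^2}\qquad\hbox{at }\mathbf q=\pm\mathbf q_0.$$
The $k$-th Fourier coefficient of the last equation in \eqref{ex} then excludes $\sup|z|\le1$.

Decrease $\eta$ further so that $|\eta\mathbf v|\le\delta$ on the complex ball of radius $1/\delta$. Write \eqref{ex} as $\dot x=f+g_\delta$. Then $g_\delta=O(\delta)$ on every compact complex set.

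Let $\delta_\nu=2^{-\nu^2}$. Let $\psi_\nu(\eps)$ be a smooth function supported in $(2^{-\nu-1},2^{-\nu})$, equal to $1$ outside a fraction $1/\nu$ of that interval, and with $l$-th derivative $O((\nu2^\nu)^l)$. Then
$$g=\eps^{-1}\sum_{\nu\ge2}\psi_\nu(\eps)\,g_{\delta_\nu}$$
is entire in $(\phi,x)$ and $C^\infty$ in $\eps$. By the Borel--Cantelli lemma, almost every $\omega\in[1,2]^d$ lies in the compact sets chosen for $\delta_\nu$, for all large $\nu$. For such $\omega$ and $\nu$, there is no response solution in the unit ball when $\psi_\nu(\eps)=1$. $\Box$

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{equation}{0}

The first lemma combines Tougeron's form of the implicit function theorem \cite{To} with a maximal rank argument of the kind used by Wilkie \cite{Wi}.

\begin{lemma}\label{square}
Let $\mathbb Q\subset\mathcal R\subset\R$ be a ring, let $\hat G$ be a finite family in $\mathcal R[[y,s]]$, and let $\hat y(s)$ be a real formal curve with $\hat y(0)=0$ and $\hat G(\hat y(s),s)=0$. Then there are a splitting of the variables $y=(y',y'')$ with $y'\in\R^l$, integer polynomials $\hat{\mathbf g}=(\hat g_1,\dots,\hat g_l)$ in $\hat G$ and its $y$-derivatives, an integer $e\ge0$ and a number $\mathfrak d_0\ne0$, with the following property.

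Let $N_1>2e$, and let $\pi$ be the Taylor polynomial of $\hat y$ of degree $N_1$. Let $\mathcal R'$ be generated by $\mathcal R$, the coefficients of $\pi$ and $\mathfrak d_0^{\pm1}$. There are a matrix $J$ over $\mathcal R'[s]$ and a vector $\Xi$ over $\mathcal R'[\eta][[s]]$ such that
\begin{equation}\label{hensel}
J(s)\,\hat{\mathbf g}\bigl(\pi(s)+s^{N_1-e}(\eta,0),s\bigr)=s^{N_1}\bigl(\mathfrak d_0\eta+s\,\Xi(\eta,s)\bigr).
\end{equation}
If $\hat\eta\in s\mathcal R'[[s]]^l$ is the unique zero of the right-hand side, then $\hat G$ vanishes on the curve $\pi+s^{N_1-e}(\hat\eta,0)$.
\end{lemma}

{\bf Proof.} Let $\mathfrak p$ be the set of integer polynomials in $\hat G$ and its $y$-derivatives that vanish on $\hat y$. Choose $\hat g_1,\dots,\hat g_l\in\mathfrak p$ whose $y$-gradients along $\hat y$ are independent over $\R((s))$, with $l\ge0$ maximal. Split $y$ so that $\mathfrak d=\det\partial_{y'}\hat{\mathbf g}$ equals $\mathfrak d_0s^e+\cdots$ along $\hat y$, with $\mathfrak d_0\ne0$. An empty determinant is $1$.

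Let $J$ be the adjugate of $\partial_{y'}\hat{\mathbf g}(\pi(s),s)$, truncated at degree $N_1$. We have $\hat{\mathbf g}(\pi,s)=O(s^{N_1+1})$ and $2(N_1-e)>N_1$. So Taylor's formula gives \eqref{hensel}.

The same computation applies with $\pi+\vartheta(\hat y-\pi)$ in place of $\pi$. It gives curves
$$y_\vartheta=\pi+\vartheta(\hat y-\pi)+s^{N_1-e}(\eta_\vartheta,0),\qquad\hat{\mathbf g}(y_\vartheta,s)=0,$$
whose coefficients are polynomials in $\vartheta$. By uniqueness, $y_1=\hat y$ and $\eta_0=\hat\eta$.

For $h\in\mathfrak p$, let $\mathfrak d_ih$ be the Jacobian determinant of $(\hat{\mathbf g},h)$ with respect to $(y',y_i'')$. By the maximality of $l$, it belongs to $\mathfrak p$. Cramer's rule gives
$$\mathfrak d(y_\vartheta,s)\,\frac d{d\vartheta}h(y_\vartheta,s)=\sum_i(\hat y_i''-\pi_i'')\,(\mathfrak d_ih)(y_\vartheta,s).$$
Here $\mathfrak d(y_\vartheta,s)$ has order $e$, and $\hat y-\pi=O(s^{N_1+1})$. Suppose that $h(y_\vartheta,s)=O(s^j)$ for all $h\in\mathfrak p$, as is true for $j=0$. Then all their $\vartheta$-derivatives are $O(s^{j+1})$. Since they vanish at $\vartheta=1$, they are all $O(s^{j+1})$. By induction, every element of $\mathfrak p$ vanishes on $y_0$. $\Box$

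\begin{lemma}\label{extend}
Let $\mathbb Q\subset\mathcal R\subset\mathcal R'\subset\R$ be rings, with $\mathcal R'$ finitely generated over $\mathcal R$. Let $\iota_\omega:\mathcal R\to\R$ be ring homomorphisms, indexed by a metric space, such that $\iota_\omega(a)\to\iota_{\omega_0}(a)=a$ as $\omega\to\omega_0$, for every $a\in\mathcal R$. For $\omega$ near $\omega_0$, they extend to $\mathcal R'$ with the same property.
\end{lemma}

{\bf Proof.} It suffices to adjoin one element $a$. If $a$ is transcendental over the fraction field of $\mathcal R$, put $\iota_\omega(a)=a$. Otherwise its monic minimal polynomial $P$ has coefficients in $\mathcal R[1/a_0]$ for some nonzero $a_0\in\mathcal R$. Near $\omega_0$ we have $\iota_\omega(a_0)\ne0$, so $\iota_\omega$ extends to this ring. Since $P$ is monic, $\mathcal R[1/a_0][a]\cong\mathcal R[1/a_0][\lambda]/(P)$. The root $a$ is simple, so $\iota_\omega P$ has a real root that tends to $a$. Send $a$ to that root. $\Box$

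\medskip
The last lemma uses the real Nullstellensatz for formal power series (see \cite{La} and \cite[Chapter IV]{Ru}). It states the following. Let $\mathcal I$ be an ideal of $\R[[x_1,\dots,x_l]]$, and suppose that $h$ vanishes on every real formal curve through $0$ on which $\mathcal I$ vanishes. Then $h^{2j}+\sum_ih_i^2\in\mathcal I$ for some $j\ge1$ and finitely many series $h_i$.

\begin{lemma}\label{arc}
Let $\mathfrak b$ be a finite family in $\R[[c,\eps]]$, with Taylor polynomials $\mathfrak b^N$, and let $0<\gamma\le1/2$. Suppose that for each large $N$ there is a real sequence with $\eps_\nu\downarrow0$, $c_\nu=O(\eps_\nu^\gamma)$ and $\mathfrak b^N(c_\nu,\eps_\nu)=O(\eps_\nu^{\gamma N})$. Then $\mathfrak b(c(s),s^q)=0$ for some $q\ge1$ and some real formal curve with $c(0)=0$.
\end{lemma}

{\bf Proof.} Let $\mathcal I\subset\R[[c,\rho]]$ be generated by $\mathfrak b(c,\rho^2)$. If $\mathcal I$ vanishes on a real formal curve with $\rho(s)\ne0$, we reparametrize the curve so that $\rho^2=s^q$, and the lemma follows. Otherwise $\rho^{2j}+\sum h_i^2\in\mathcal I$. Truncating this identity, we get for small real $c$ and $\eps>0$
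$$\eps^j\le C_N|\mathfrak b^N(c,\eps)|+C_N(|c|+\sqrt\eps)^N.$$
This contradicts the hypothesis when $\gamma N>j$. $\Box$

\end{document}
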